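\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\oom}{{\bar\omega}}
\newcommand{\sig}{\sigma}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\prob}{Prob}

\begin{document}
\title[Lyapunov spectrum stability under transport noise]
{Perron--Frobenius Lyapunov spectrum stability under transport noise}
\author{Claude}
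\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Perron--Frobenius cocycles of smooth expanding maps of the torus over an arbitrary ergodic base, and perturb the maps themselves by composing them with independent short runs of a Brownian flow. When the spatial spectrum of the flow obeys a power law, we prove that the Lyapunov exponents above the Lasota--Yorke threshold converge in the zero-noise limit, and that the Oseledets projections converge in probability. The Oseledets splitting is not assumed to be hyperbolic. The finite smoothness of the noise is essential: for every non-zero $C^\infty$ noise of this type on the circle, including Gaussian random rotations, we construct a smooth cocycle whose spectrum collapses.
\end{abstract}

\maketitle

\section{Introduction}

The coherent structures of a time-dependent dynamical system can be read off from the Oseledets spaces of its transfer operator cocycle, and their lifetimes from the Lyapunov exponents \cite{FLQ}. The maps from which these objects are computed are never known exactly. This raises two questions.
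\begin{itemize}
\item \textsl{Stability:} If every map carries a small independent random error, do the exponents and Oseledets spaces stay close to the true ones?
\item \textsl{Dependence on the noise:} Does it matter what kind of error it is?
\end{itemize}

For a single map, the perturbation theory of Keller and Liverani \cite{KL} gives stability of the isolated spectrum. Cocycles are more delicate, since the exponents of a non-uniformly hyperbolic matrix cocycle can be destroyed by arbitrarily small perturbations \cite{Bochi,BochiViana}. Ledrappier and Young \cite{LY} showed that absolutely continuous noise does not destroy them, and Ochs \cite{Ochs} deduced stability of the Oseledets spaces. Froyland, Gonz\'alez-Tokman and Quas extended these results to non-invertible matrices \cite{FGTQ15}, and then to Hilbert space \cite{FGTQ19}. They presented the latter theorem as a step towards transfer operators. It requires compact operators with exponentially decaying entries, and its noise is added to the operator, so that the perturbed operator does not come from a map.

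For transfer operator cocycles, the positive results known to us concern either (i) the top Oseledets space \cite{FGTQ14}, or (ii) uniformly hyperbolic splittings \cite{BKS,Bog,GTQ21,Crimmins}. The most general result of the second kind is due to Crimmins \cite{Crimmins}. Without hyperbolicity there are counterexamples. Gonz\'alez-Tokman and Quas \cite{GTQ21} found an i.i.d.\ cocycle of two Blaschke products whose spectrum collapses when the operators are composed with an arbitrarily weak Gaussian convolution. They also showed that, for the expanding Blaschke product cocycles they consider, failure of a uniformity condition leads to collapse under suitably chosen perturbations of the maps.

In this paper we answer both questions for smooth expanding maps of the torus. The error is transport noise: before each map is applied, the points of the torus are moved for a short time by a Gaussian vector field that is white in time. This is the noise of Kraichnan's model \cite{Kraichnan}, and noise of this kind is used to represent unresolved motion in fluid dynamics \cite{Holm}. Theorems~\ref{thm:exponents} and \ref{thm:spaces} show that if the vector field has a power-law spectrum, then the exponents and Oseledets spaces of \emph{every} such cocycle are stable, down to a threshold determined by the smoothness of the noise. They apply in particular to the example of \cite{GTQ21}. Theorem~\ref{thm:collapse} shows that on the circle no $C^\infty$ noise has this property. Thus the fine-scale part of the error is what protects the spectrum.

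As in \cite{LY,FGTQ15,FGTQ19}, we work with blocks of length proportional to $|\log\ep|$, where $\ep$ is the size of the noise. The estimates in \cite{FGTQ19} rely on determinants being polynomials in the noise. This is lost when the map is perturbed; indeed the transfer operator is not even norm-continuous in the map. We proceed differently, using three observations. First, the dual (Koopman) cocycle is bounded below, so a bad block can lose only a bounded amount of logarithmic volume per step. Second, there is a critical Sobolev index, fixed by the spectrum of the noise, at which the noise nearly preserves every pseudodifferential quadratic form. Third, at this same index the noise is elliptic: it can push any $k$-plane off the slow space by a large multiple of $\ep$, however high the frequencies in that plane. Pesin's Lyapunov norms and a Keller--Liverani type estimate then carry the plane into the fast cone.

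The evolution of negative Sobolev norms under Kraichnan noise is well studied \cite{GGM,LTZ}, and Proposition~\ref{prop:generator} is a pathwise version, for general forms, of computations made there. The idea that noise with a power-law spectrum bounds a Lyapunov exponent from below, by moving mass from high modes to low ones, appears in work of Hairer, Punshon-Smith, Rosati and Yi \cite{HPRY} on passive scalars. Our proof of Theorem~\ref{thm:spaces} adapts the expectation argument of \cite{FGTQ19}, and Theorem~\ref{thm:collapse} exploits the degeneracy of the doubling map, as does \cite{GTQ21}. We do not treat piecewise expanding maps, Anosov maps or numerical schemes.

\section{The model and principal results}\label{sec:model}

Let $\T^d=(\R/2\pi\Z)^d$, with normalised Lebesgue measure. Fix $\lambda>1$ and a set $\XX$ of self-maps of $\T^d$, compact in the $C^\infty$ topology, all satisfying $|DT(x)v|\ge\lambda|v|$. Let $\sig$ be an invertible ergodic transformation of a Lebesgue probability space $(\Omega,\PP)$, and let $\om\mapsto T_\om\in\XX$ be measurable. We write
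$$
\LL_Tf(y)=\sum_{Tx=y}\frac{f(x)}{|\det DT(x)|},\qquad
\LL_\om=\LL_{T_\om},\qquad
\LL_\om^{(n)}=\LL_{\sig^{n-1}\om}\cdots\LL_\om .
$$
For $p\in\R$ put $\|f\|_p^2=\sum_{a\in\Z^d\setminus\{0\}}|a|^{2p}|\hat f(a)|^2$, and let $H_0^p$ be the Hilbert space of real distributions of mean zero with $\|f\|_p<\infty$. The operator norm on $H^p_0$ is also written $\|\cdot\|_p$.

Fix an integer $r\ge2$ and let the cocycle act on $H_0^r$. Restricting to mean zero only discards the exponent $0$ of the invariant density. The Lyapunov exponents, listed with multiplicity, are the almost sure limits
$$
\mu_j=\lim_{n\to\infty}\tfrac1n\log\varsigma_j(\LL_\om^{(n)}),
$$
where $\varsigma_j(A)$ is the $j$th singular value, that is, the distance from $A$ to the operators of rank less than $j$. They decrease to the index of compactness, which by the Lasota--Yorke inequality is at most
$$
\kappa_r=-r\log\lambda .
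$$

The noise is specified by amplitudes $b_m=b_{-m}\ge0$, $m\in\Z^d$. For $\nu=(m,j)\in\Z^d\times\{1,\dots,d\}$ let $X_\nu$ be the vector field $b_m(\cos m\cdot x+\sin m\cdot x)\,\partial_j$. Let $\phi_t$ be the stochastic flow of
$$
dx_t=\sum_\nu X_\nu(x_t)\,d\xi^\nu_t,
$$
where the $\xi^\nu$ are independent Brownian motions. With $\jp m=(1+|m|^2)^{1/2}$, we say that the noise is a \emph{power law of order $s$} if
\begin{equation}\label{eq:power}
C^{-1}\jp m^{-s-1}\le b_m\le C\jp m^{-s-1}\quad\text{for all }m,
\end{equation}
and that it is \emph{smooth} if $b_m=O(\jp m^{-M})$ for every $M$. The first class contains the Mat\'ern fields. The second contains Gaussian random translations, for which only $b_0$ is non-zero.

Let $(h_n)_{n\in\Z}$ be independent copies of $\phi_{\ep^2}$. To first order, $h_n$ displaces points by $\ep$ times a Gaussian field. Let $(\bar\Omega,\bar\PP,\bar\sig)$ be the product of the base with the Bernoulli shift of the driving Brownian paths; it is ergodic. The perturbed cocycle is generated by
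$$
\LL^\ep_\oom=\LL_{T_\om\circ h_0},
$$
and its exponents on $H_0^r$ are denoted $\mu_j^\ep$.

\begin{thmx}\label{thm:exponents}
Suppose the noise is a power law of order $s>r+d/2$. Then for every $k\ge1$,
$$
\lim_{\ep\to0}\max(\mu_k^\ep,\kappa_r)=\max(\mu_k,\kappa_r).
$$
In particular $\mu_k^\ep\to\mu_k$ whenever $\mu_k>\kappa_r$.
\end{thmx}

If $\mu_k>\mu_{k+1}$, let $E(\om)$ be the $k$-dimensional fast space, $F(\om)$ the complementary slow space, and $\Pi_\om$ the projection onto $E(\om)$ along $F(\om)$. A superscript $\ep$ indicates the same objects for the perturbed cocycle.

\begin{thmx}\label{thm:spaces}
Under the hypotheses of Theorem~\ref{thm:exponents}, suppose that $\mu_k>\max(\mu_{k+1},\kappa_r)$. Then $\Pi^\ep_\oom$ is defined for all small $\ep$, and $\|\Pi^\ep_\oom-\Pi_\om\|_r\to0$ in probability as $\ep\to0$.
\end{thmx}

Taking differences, the projection onto each Oseledets space with exponent above $\kappa_r$ is the limit of the projections onto the sums of the perturbed spaces with nearby exponents. The condition $s>r+d/2$ serves to make the perturbed cocycle act on $H_0^r$. Since $\kappa_r\to-\infty$, any given finite exponent of the smooth cocycle is covered once $s$ is large enough. Nevertheless, one cannot take $s=\infty$.

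\begin{thmx}\label{thm:collapse}
Let $d=1$ and let the noise be smooth and not identically zero. There are a cocycle as above, with $\lambda=8/5$, and a constant $C$ such that for every $r\ge2$ the top exponents on $H_0^r$ satisfy
$$
\mu_1\ge-C\qquad\text{and}\qquad\limsup_{\ep\to0}\mu_1^\ep\le\kappa_r .
$$
\end{thmx}

The letter $C$ denotes a constant that may change from line to line. It may depend on the cocycle, the amplitudes $b_m$, the index $k$ and the Sobolev indices. It never depends on $\ep$ or on the functions being evolved.

Most of the work goes into a lower bound for $\mu_1^\ep+\dots+\mu_k^\ep$. We follow a $k$-plane under the dual cocycle and measure its volume in $H_0^{-s}$. Section~\ref{sec:noise} shows that the noise barely changes the geometry of the plane in this norm. Section~\ref{sec:escape} shows that, from any starting position, the plane acquires a fast component of size $R\ep$ within a number of steps independent of $\ep$. Section~\ref{sec:tame} shows that it then grows at almost the unperturbed rate for a time that is an arbitrarily large multiple of $|\log\ep|$. The initial loss of $k|\log\ep|$ is therefore negligible, and in Section~\ref{sec:exponents} we sum over blocks. Theorems~\ref{thm:spaces} and \ref{thm:collapse} are proved in Sections~\ref{sec:spaces} and \ref{sec:collapse}.

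\section{Notation and the dual cocycle}\label{sec:notation}

Put $\Xi_k(A)=\log(\varsigma_1(A)\cdots\varsigma_k(A))$. This is the largest logarithmic growth of a $k$-volume under $A$, and it is sub-additive. Put $\Lambda_k=\mu_1+\dots+\mu_k$, and define $\Lambda_k^\ep$ likewise. By Kingman's theorem,
$\Lambda_k=\lim\frac1n\int\Xi_k(\LL_\om^{(n)})\,d\PP$, and the limit is an infimum.

We identify the dual of $H_0^p$ with $H_0^{-p}$, regarded as a space of distributions modulo constants, through $\jp{w,f}=\int wf$. The adjoint of $\LL_\om$ is then $K_\om w=w\circ T_\om$. A \emph{frame} is a $k$-tuple $\bw$ of $L^2$ functions that are linearly independent modulo constants, and a \emph{plane} is the span of a frame. We write $\vol(\bw)$ for its $k$-volume in $H_0^{-s}$.

We use the following facts about the flow. Since $b$ is even,
\begin{equation}\label{eq:cov}
\sum_\nu X_\nu(x)\otimes X_\nu(y)=\sum_m b_m^2e^{im\cdot(x-y)}I .
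\end{equation}
The It\^o and Stratonovich equations coincide, and $L_\nu=X_\nu\cdot\nabla$ satisfies $\sum_\nu L_\nu^2=\beta\Delta$, where $\beta=\sum_mb_m^2$. Suppose that $p\ge2$ is an integer and
\begin{equation}\label{eq:reg}
\sum_m b_m^2|m|^{2p+2+\delta}<\infty\quad\text{for some }\delta>0 .
\end{equation}
This holds for $p=r$ under the hypotheses of Theorem~\ref{thm:exponents}, and for all $p$ if the noise is smooth. By \cite[Chapter 4]{Kunita}, $\phi_t$ is then a $C^{p+1}$ diffeomorphism, continuous in $t$ in the $C^{p+1}$ topology; $\phi_t^{-1}$ has the same law as $\phi_t$; and all moments of their $C^{p+1}$ norms are bounded for $t\le1$. For $w\in L^2$, the process $w_t=w\circ\phi_t^{-1}$ is continuous in $L^2$ and satisfies
\begin{equation}\label{eq:spde}
dw_t=-\sum_\nu L_\nu w_t\,d\xi_t^\nu+\tfrac\beta2\Delta w_t\,dt
\end{equation}
in $H^{-2}$. This follows from It\^o's formula for $f(\phi_t)\det D\phi_t$, with $f$ a test function. Hence the \emph{noise operator} $Uw=w\circ h_0$ has the law of $w\mapsto w_{\ep^2}$, and we realise it in this way.

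\begin{lem}\label{lem:LY}
Let $T$ be a composition of $n$ maps in $\XX$, let $p\ge1$ be an integer, and let $1\le s<q$. There are constants $C$, independent of $n$, and $C_n$ such that the following hold.
\begin{enumerate}[(a)]
\item $\|\LL_T\|_p\le C$ and $\|\LL_Tf\|_p\le C\lambda^{-pn}\|f\|_p+C_n\|f\|_{p-1}$. The second inequality also holds for maps sufficiently $C^{p+1}$-close to $T$.
\item $\|w\circ T\|_{-s}\le C\lambda^{-sn}\|w\|_{-s}+C_n\|w\|_{-q}$.
\item If $n=1$, then $C^{-1}\|w\|_{-s}\le\|w\circ T\|_{-s}\le C\|w\|_{-s}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the usual Lasota--Yorke estimate. Bounded distortion gives $\LL_T1\le C$, so $\LL_T$ is bounded on $L^2$ uniformly in $n$. The leading term of $D^p\LL_Tf$ is $\LL_T$ applied to $D^pf\circ(DT^{-1})^{\otimes p}$, and the other terms involve fewer derivatives of $f$. This gives the second inequality. The first follows by interpolating $\|f\|_{p-1}$ between $\|f\|_p$ and $\|f\|_0$ and iterating.

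For (b), let $P_R$ be the projection onto frequencies $|a|\le R$. By (a),
\begin{equation}\label{eq:high}
\|\LL_T(I-P_{R'})\|_p\le C\lambda^{-pn}+C_n/R'.
\end{equation}
Also $\|(I-P_R)\LL_TP_{R'}\|_p\le CR'/R$, as $\LL_T$ is bounded on $H_0^{p+1}$. Choosing $R'$ and then $R$ large gives $\|(I-P_R)\LL_T\|_p\le C\lambda^{-pn}$. By interpolation the same holds with $s$ in place of $p$. Take adjoints, and use $\|P_Rw\|_{-s}\le R^{q-s}\|w\|_{-q}$.

For (c), $\LL_T$ is bounded on $H_0^s$ and has the bounded right inverse $f\mapsto(f\circ T)|\det DT|/|\deg T|$.
\end{proof}

\begin{lem}\label{lem:KL}
Assume \eqref{eq:reg}. Let $T=T_n\circ\dots\circ T_1$ and $\tilde T=T_n\circ h_n\circ\dots\circ T_1\circ h_1$, with $T_i\in\XX$. There is a $C$ such that for each fixed $n$, uniformly in the $T_i$,
$$
\prob\big(\|\LL_{\tilde T}-\LL_T\|_p\le C\lambda^{-pn}\big)\to1\quad\text{as }\ep\to0 .
$$
Moreover $\log^+\|\LL_{\tilde T}\|_p$ has bounded second moment for $\ep\le1$.
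\end{lem}

\begin{proof}
We have $\tilde T\to T$ in $C^{p+1}$, in probability. For large $R'$, \eqref{eq:high} bounds both operators on the range of $I-P_{R'}$. On the finite-dimensional range of $P_{R'}$ their difference tends to $0$. The last claim holds because $\|\LL_h\|_p$ is bounded by a polynomial in the $C^{p+1}$ norms of $h$ and $h^{-1}$.
\end{proof}

We use the multiplicative ergodic theorem of \cite{GTQ14,GTQ15} in the following form. Consider a strongly measurable cocycle on a separable Hilbert space, over an invertible ergodic base, with integrable $\log^+$ norm and $\mu_k>\mu_{k+1}$. Then there is a measurable splitting $E\oplus F$ with $\LL_\om E(\om)=E(\sig\om)$ and $\LL_\om F(\om)\subset F(\sig\om)$. The exponents on $E$ are $\mu_1,\dots,\mu_k$, and $\LL_\om^{(n)}|_{F(\om)}$ grows at rate at most $\mu_{k+1}$. The function $\|\Pi_\om\|$ is \emph{tempered}, meaning that $\frac1n\log\|\Pi_{\sig^n\om}\|\to0$ as $n\to\pm\infty$. We also use the comparison theorem in the appendix of \cite{GTQ21}: if the cocycle is restricted to a dense invariant subspace with a finer norm, then the exponents exceeding both indices of compactness, and their Oseledets spaces, are unchanged.

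From here to the end of Section~\ref{sec:spaces} we assume the hypotheses of Theorem~\ref{thm:exponents}. We fix an integer $q\ge s+2$ and, unless stated otherwise, an index $k$ and numbers $\alpha_\pm$ with
$$
\max(\mu_{k+1},\kappa_r)<\alpha_-<\alpha_+<\mu_k .
$$
By the comparison theorem, $E(\om)$ consists of $C^\infty$ functions and is also the fast space on $H_0^q$. Choose measurably a basis $\bv(\om)$ of $E(\om)$ that is orthonormal in $H_0^q$. Let $\varphi(\om)$ be the logarithm of the absolute value of the determinant of $\LL_\om\colon E(\om)\to E(\sig\om)$ in these bases. Then $\varphi$ is bounded above and $\int\varphi\,d\PP=\Lambda_k$.

The next lemma provides Lyapunov norms; compare \cite{BD}. The seminorms $u$ and $z$ measure the fast and slow parts of $w$ in the weak space $H_0^{-q}$, and $y$ is an adapted norm on $H_0^{-s}$.

\begin{lem}\label{lem:norms}
There are seminorms $u_\om,z_\om$ on $H_0^{-q}$ and Hilbert norms $y_\om$ on $H_0^{-s}$ such that for almost every $\om$ the following hold.
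\begin{enumerate}[(a)]
\item $u_\om(w)$ depends only on $w|_{E(\om)}$, and $u_\om(w)\ge|(\jp{w,v_l(\om)})_{l\le k}|$.
\item $u_\om(K_\om w)\ge e^{\alpha_+}u_{\sig\om}(w)$ and $z_\om(K_\om w)\le e^{\alpha_-}z_{\sig\om}(w)$.
\item For each $\eta>0$ there is a finite measurable function $\ell$, with $\ell(\sig^{-1}\om)\le e^\eta\ell(\om)$, such that
$\|w\|_{-q}\le u_\om(w)+z_\om(w)\le\ell(\om)\|w\|_{-q}$.
\item $\|w\|_{-s}\le y_\om(w)\le C\|w\|_{-s}$, and
$y_\om(K_\om w)\le e^{\alpha_-}y_{\sig\om}(w)+C_{\ref{lem:norms}}\|w\|_{-q}$.
\end{enumerate}
\end{lem}

\begin{proof}
Working with the splitting on $H_0^q$, set
\begin{align*}
z_\om(w)&=\sum_{j\ge0}e^{-\alpha_-j}\big\|\big(\LL^{(j)}_{\sig^{-j}\om}(I-\Pi_{\sig^{-j}\om})\big)^*w\big\|_{-q},\\
u_\om(w)&=\sum_{j\ge0}e^{\alpha_+j}\big\|\big((\LL^{(j)}_\om|_{E(\om)})^{-1}\Pi_{\sig^j\om}\big)^*w\big\|_{-q}.
\end{align*}
The terms $j=0$ give (a) and the lower bound in (c). Shifting the index gives (b). Take $\alpha_-'$ slightly below $\alpha_-$ and $\alpha_+'$ slightly above $\alpha_+$. The functions
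$$
\sup_je^{-\alpha_-'j}\|\LL_\om^{(j)}|_{F(\om)}\|,\qquad
\sup_je^{\alpha_+'j}\|(\LL_\om^{(j)}|_{E(\om)})^{-1}\|
$$
are finite almost everywhere. If $g$ is the logarithm of either, then $g-g\circ\sig$ is bounded above by an integrable function; for the second we use $\log\|(\LL_\om|_{E(\om)})^{-1}\|\le C-\varphi(\om)$. Hence both are tempered \cite[Lemma III.8]{Mane}. Summing the series bounds $u_\om+z_\om$ by a tempered multiple of $\|\cdot\|_{-q}$, which gives (c).

Since $\alpha_->-s\log\lambda$, Lemma~\ref{lem:LY}(b) provides a $J$ such that
$\|w\circ T\|_{-s}^2\le e^{2\alpha_-J}\|w\|_{-s}^2+C\|w\|_{-q}^2$ for every composition $T$ of $J$ maps in $\XX$. Then (d) holds for
\begin{equation}\label{eq:y}
y_\om(w)^2=\sum_{j=0}^{J-1}e^{-2\alpha_-j}\|w\circ T_{\sig^{-1}\om}\circ\dots\circ T_{\sig^{-j}\om}\|_{-s}^2 .\qedhere
\end{equation}
\end{proof}

\section{The noise at the critical index}\label{sec:noise}

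The paths of the noise are too rough for the standard pathwise bounds on $H_0^{-s}$. We show that $U$ nonetheless acts almost isometrically on any given plane.

Call a real bilinear form \emph{admissible} if it vanishes when either argument is constant and can be written $B(w,w')=\int(Pw)w'$, where $P$ is a pseudodifferential operator on $\T^d$ with symbol of class $S^{-2s}_{1,0}$. A family of such forms is \emph{bounded} if the symbols are bounded in each seminorm. The inner product of $H_0^{-s}$ is admissible.

If $B$ is admissible and $T\in\XX$, then $B(w\circ T,w'\circ T)$ is admissible, and bounded families go to bounded families. Indeed, the kernel of the new operator is a sum over pairs of inverse branches of $T$. Equal branches give pseudodifferential operators, by invariance under changes of coordinates. Distinct branches give smooth kernels, because the kernel of $P$ is smooth off the diagonal. In particular, the inner products of the norms \eqref{eq:y} form a bounded family.

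Let $e_a(x)=e^{ia\cdot x}$ and extend $B$ bilinearly to complex functions. By the equivalence of the local and toroidal quantisations \cite[Chapters 4 and 5]{RT}, $Pe_a=\mathsf p(\cdot,a)e_a$ for a symbol $\mathsf p\in S^{-2s}_{1,0}(\T^d\times\R^d)$. Hence $B(e_a,e_{a'})=p_{a+a'}(a)$, where $p_n(\zeta)=\int\mathsf p(x,\zeta)e_n(x)\,dx$ satisfies, for every $M$,
\begin{equation}\label{eq:symbol}
|\nabla^ip_n(\zeta)|\le C_M\jp n^{-M}\jp\zeta^{-2s-i}\qquad(i=0,1,2).
\end{equation}

Since $s>2$, we may apply It\^o's formula to \eqref{eq:spde} in $H_0^{-s}$:
\begin{equation}\label{eq:ito}
dB(w_t,w_t')=\mathcal A(w_t,w_t')\,dt-\sum_\nu\mathcal N_\nu(w_t,w_t')\,d\xi_t^\nu,
\end{equation}
where
\begin{align*}
\mathcal A(w,w')&=\tfrac\beta2\big(B(\Delta w,w')+B(w,\Delta w')\big)+\sum_\nu B(L_\nu w,L_\nu w'),\\
\mathcal N_\nu(w,w')&=B(L_\nu w,w')+B(w,L_\nu w').
\end{align*}

\begin{prop}\label{prop:generator}
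Uniformly over $B$ in a bounded admissible family, and for all $w,w'\in L^2$,
$$
|\mathcal A(w,w')|+\Big(\sum_\nu\mathcal N_\nu(w,w')^2\Big)^{1/2}\le C\|w\|_{-s}\|w'\|_{-s}.
$$
\end{prop}

\begin{proof}
Both sides are unchanged by adding constants and are continuous on $L^2$. So we may take $w,w'$ to be trigonometric polynomials of mean zero. Put $f(a)=\jp a^{-s}|\hat w(a)|$ and $f'(a)=\jp a^{-s}|\hat w'(a)|$. Since $2s>d$, both $\sum\jp m^{-2s}$ and $\sum b_m^2|m|^2$ converge. The exponent $M$ in \eqref{eq:symbol} is arbitrary, and we let it absorb fixed powers of $\jp n$.

\emph{The drift.} Let $n=a+a'$. By \eqref{eq:cov} and the identity $|a|^2+|a'|^2=|n|^2-2a\cdot a'$,
$$
\mathcal A(e_a,e_{a'})=-\tfrac\beta2|n|^2p_n(a)-(a\cdot a')\sum_mb_m^2\big(p_n(a+m)-p_n(a)\big).
$$
In the part of the sum with $|m|\le|a|/2$, the first-order Taylor terms cancel because $b$ is even. This part is therefore at most $C\jp n^{-M}\jp a^{-2s-2}\sum b_m^2|m|^2$. For $|m|>|a|/2$ we have $b_m^2\le C\jp a^{-2s-2}$ and $\sum_{|m|>|a|/2}b_m^2\le C\jp a^{-2}$. So the remaining part is at most
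$$
C\jp n^{-M}\Big(\jp a^{-2s-2}\sum_m\jp{a+m}^{-2s}+\jp a^{-2}\jp a^{-2s}\Big).
$$
As $\jp a$ and $\jp{a'}$ differ by a factor of at most $2\jp n$, we obtain
$$
|\mathcal A(e_a,e_{a'})|\le C\jp{a+a'}^{-d-1}\jp a^{-s}\jp{a'}^{-s}.
$$
Young's inequality gives $|\mathcal A(w,w')|\le C\|f\|_{\ell^2}\|f'\|_{\ell^2}$.

\emph{The martingale part.} Replacing $\cos m\cdot x+\sin m\cdot x$ by $e_m$ is a unitary change of basis on each pair $\pm m$. It does not alter the sum of the squared moduli, so we make this replacement. Let $n=a+a'+m$ and $\bar a=a+m=n-a'$. Then
$$
\mathcal N_{m,j}(e_a,e_{a'})=ib_m\big[a_j\big(p_n(\bar a)-p_n(a)\big)+(n_j-m_j)p_n(a)\big].
$$
If $|m|\le|a|/2$, then $\jp{\bar a}$ and $\jp a$ are comparable. By the mean value theorem the modulus is at most $C\jp n^{-M}\jp m^{-s}\jp a^{-s}\jp{\bar a}^{-s}$. If $|m|>|a|/2$, then $|a|,|\bar a|\le3|m|$, and the modulus is at most
$$
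C\jp n^{-M}\jp m^{-s}\big(\jp a^{-2s}+\jp{\bar a}^{-2s}\big)
\le C\jp n^{-M}\jp a^{-s}\jp{\bar a}^{-s}\big(\jp a^{-s}+\jp{\bar a}^{-s}\big).
$$
Replacing $\bar a$ by $a'$ costs a power of $\jp n$. Hence
$$
|\mathcal N_{m,j}(w,w')|\le C\sum_{a,a'}\frac{\jp m^{-s}+\jp a^{-s}+\jp{a'}^{-s}}{\jp{a+a'+m}^{d+1}}f(a)f'(a').
$$
The first of the three terms contributes at most $C\jp m^{-s}\|f\|_{\ell^2}\|f'\|_{\ell^2}$, which is square-summable in $m$. The second is the value at $-m$ of the convolution of $\jp\cdot^{-d-1}\in\ell^1$, $\jp\cdot^{-s}f\in\ell^1$ and $f'\in\ell^2$. By the Cauchy--Schwarz and Young inequalities its $\ell^2$ norm is at most $C\|f\|_{\ell^2}\|f'\|_{\ell^2}$. The third is symmetric to the second.
\end{proof}

\begin{cor}\label{cor:noise}
Let $\ep\le1$, let $w,w'\in L^2$ and let $\bw$ be a frame. Uniformly over $B$ in a bounded admissible family,
\begin{enumerate}[(a)]
\item $\E\|w_t\|_{-s}^4\le C\|w\|_{-s}^4$ for $t\le1$;
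\item $\E\sup_{t\le\ep^2}|B(w_t,w_t')-B(w,w')|^2\le C\ep^2\|w\|_{-s}^2\|w'\|_{-s}^2$;
\item $\E\|Uw-w\|_{-q}^2\le C\ep^2\|w\|_{-s}^2$;
\item $\E\big(\log\vol(U\bw)-\log\vol(\bw)\big)^2\le C$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{prop:generator}, the process $Y=\|w_t\|_{-s}^2$ has drift at most $CY$ and quadratic variation density at most $CY^2$. Localisation and Gronwall's inequality give (a). Then \eqref{eq:ito} and Doob's inequality give (b).

For (c), we have $\|\Delta w\|_{-q}\le\|w\|_{-s}$ and
$$
\sum_\nu\|L_\nu w\|_{-q}^2=\sum_a|a|^2|\hat w(a)|^2\sum_{m\ne-a}b_m^2|a+m|^{-2q}\le C\|w\|_{-s}^2 .
$$
Here the inner sum is $O(|a|^{-2s-2})$, as one sees by splitting it at $|m|=|a|/2$. Now use \eqref{eq:spde} and (a).

For (d), the Gram matrix $\Gamma_t$ of $\bw_t$ in $H_0^{-s}$ is continuous and positive definite. The drift and the quadratic variation density of $\log\det\Gamma_t$ do not depend on the basis of the plane. Computing them in a basis that is orthonormal at time $t$, Proposition~\ref{prop:generator} bounds both by a constant.
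\end{proof}

\section{Escape from the slow space}\label{sec:escape}

So far we have used only the upper bound in \eqref{eq:power}. We now use the lower bound. Let $\mathcal V$ be a set of linearly independent $k$-tuples of smooth functions of mean zero, compact in the $C^\infty$ topology. Constants in this section may depend on $\mathcal V$. For $\bv\in\mathcal V$ and a $k$-tuple $\bw$, put
$$
Q_\bv(\bw)=\Big\|\sum_{l=1}^kv_l\nabla w_l\Big\|_{H^{-s-1}}^2,
\quad\text{where }\ \|Y\|_{H^{-s-1}}^2=\sum_m\jp m^{-2s-2}|\hat Y(m)|^2 .
$$
This is a sum of terms $B_{ll'}(w_l,w_{l'})$, with the $B_{ll'}$ in a bounded admissible family. It may vanish for non-trivial $\bw$, for instance when supports are disjoint. Expansion removes this degeneracy.

\begin{lem}\label{lem:elliptic}
There are $j\ge1$ and $c>0$ such that for all $\bv\in\mathcal V$ and all compositions $T$ of $j$ maps in $\XX$,
$$
Q_\bv(\bw\circ T)\ge c\sum_l\|w_l\|_{-s}^2 .
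$$
\end{lem}

\begin{proof}
By compactness there is a $\delta>0$ such that, for each $\bv\in\mathcal V$ and each unit vector $\mathsf a\in\R^k$, we have $|\sum_l\mathsf a_lv_l|\ge\delta$ on some ball of radius $\delta$. Choose $j$ so that $T$ maps every such ball onto $\T^d$. Then the smooth matrix-valued function $\Gamma_{il}=\LL_T(v_iv_l)$ is uniformly positive definite, since
$\sum\mathsf a_i\mathsf a_l\Gamma_{il}=\LL_T\big((\sum\mathsf a_lv_l)^2\big)\ge\delta^2/\max|\det DT|$.

Let $Y=\sum_lv_l\nabla(w_l\circ T)=DT^{\mathsf T}\sum_lv_l\,(\nabla w_l)\circ T$. Then
$$
\LL_T\big(v_i\,(DT^{\mathsf T})^{-1}Y\big)=\sum_l\Gamma_{il}\nabla w_l .
$$
Multiplication by smooth functions and $\LL_T$ are bounded on $H^{-s-1}$. Inverting $\Gamma$ therefore gives $\|\nabla w_l\|_{H^{-s-1}}\le C\|Y\|_{H^{-s-1}}$, and the left side is comparable to $\|w_l\|_{-s}$.
\end{proof}

We say that a plane $W$ has \emph{escaped to level $R$ relative to $\bv$} if
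$$
|(\jp{w,v_l})_{l\le k}|\ge R\ep\|w\|_{-s}\quad\text{for all }w\in W .
$$

\begin{prop}[Escape]\label{prop:escape}
Let $j$ be as in Lemma~\ref{lem:elliptic}. For every $R>0$ there are $p_0,\ep_0>0$ with the following property. Let $\ep<\ep_0$, let $\bv\in\mathcal V$ and let $W$ be any plane. Let $K_1,\dots,K_j$ be the operators of composition with any maps in $\XX$, and let $U_1,\dots,U_j$ be independent noise operators. Then with probability at least $p_0$, the plane $U_jK_j\cdots U_1K_1W$ has escaped to level $R$ relative to $\bv$.
\end{prop}

\begin{proof}
Let $w_1,\dots,w_k$ be a basis of $W$, orthonormal in $H_0^{-s}$, and write $K_j\cdots K_1w=w\circ T$. For $0\le t\le\ep^2$ let $w_i(t)$ be the solution of \eqref{eq:spde} that realises the last noise step. Thus $w_i(0)=K_jU_{j-1}\cdots U_1K_1w_i$, and $w_i(\ep^2)$ is the final image of $w_i$.

Let $B$ be admissible. Apply Corollary~\ref{cor:noise}(b) to $B$ and the last noise step, then to $B(K_j\cdot,K_j\cdot)$ and the previous noise step, and so on. Using Corollary~\ref{cor:noise}(a) to bound the intermediate norms, we get
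\begin{equation}\label{eq:transparent}
\E\sup_{t\le\ep^2}\big|B(w_i(t),w_{i'}(t))-B(w_i\circ T,w_{i'}\circ T)\big|^2\le C\ep^2 .
\end{equation}

The $k\times k$ matrix $M_t=(\jp{w_i(t),v_l})_{i,l}$ satisfies
$$
dM_t=\Sigma_t\,d\xi_t+\tfrac\beta2\big(\jp{w_i(t),\Delta v_l}\big)_{i,l}\,dt,
$$
where $\Sigma_t\colon\ell^2\to\R^{k\times k}$ has entries $-\jp{L_\nu w_i(t),v_l}$. For $\mathsf a\in\R^{k\times k}$ put $\tilde w_l=\sum_i\mathsf a_{il}w_i(t)$ and $Y=\sum_lv_l\nabla\tilde w_l$. Then $|\Sigma_t^*\mathsf a|^2=\sum_mb_m^2|\hat Y(m)|^2$, which by \eqref{eq:power} is comparable to $Q_\bv(\tilde\bw)$. Now combine Lemma~\ref{lem:elliptic} with \eqref{eq:transparent}, applied to the $B_{ll'}$ and to the inner product of $H_0^{-s}$. We find constants $c_1,C_1>0$ such that the first time $t_*$ at which one of the bounds
$$
c_1I\le\Sigma_t\Sigma_t^*\le C_1I,\qquad\|w_i(t)\|_{-s}\le C_1
$$
fails satisfies $\prob(t_*\le\ep^2)\le C\ep^2$.

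Write $M_0=OS$, with $O$ orthogonal and $S$ positive semi-definite. Let $R'$ be a large number, and define
$$
\vartheta_t=\ep^{-1}R'\,\Sigma_t^*(\Sigma_t\Sigma_t^*)^{-1}O\,\mathbf 1_{t<t_*},
\quad\text{so that}\quad\int_0^{\ep^2}|\vartheta_t|^2dt\le kR'^2/c_1 .
$$
By Girsanov's theorem, $\tilde\xi=\xi-\int\vartheta\,dt$ is a Brownian motion under a measure $\QQ$ whose density has second moment at most $H=\exp(kR'^2/c_1)$. Hence $\QQ(\mathcal G)^2\le H\prob(\mathcal G)$ for every event $\mathcal G$. In particular $\QQ(t_*\le\ep^2)\to0$ as $\ep\to0$. On $\{t_*>\ep^2\}$,
$$
M_{\ep^2}=O(S+\ep R'I)+\int_0^{\ep^2\wedge t_*}\Sigma_t\,d\tilde\xi_t+\text{(a term of size at most $C\ep^2$)}.
$$
The stochastic integral has second moment at most $k^2C_1\ep^2$ under $\QQ$. So for small $\ep$, with $\QQ$-probability at least $\frac12$, we have $t_*>\ep^2$ and the least singular value of $M_{\ep^2}$ is at least $(R'-C)\ep$. Here $C$ does not depend on $R'$. This event has probability at least $p_0=1/(4H)$. On it, $\|\sum_i\mathsf a_iw_i(\ep^2)\|_{-s}\le\sqrt kC_1|\mathsf a|$ for $\mathsf a\in\R^k$, so it suffices to take $R'=C+\sqrt kC_1R$.
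\end{proof}

\section{Tame perturbations}\label{sec:tame}

The dual cocycle runs backwards along the base. Given $\om$ and a frame $\bw_0$, let $\om_n=\sig^{-n}\om$ and
\begin{equation}\label{eq:chain}
\bw_n=U_nK_{\om_n}\bw_{n-1},\qquad Z_n=\log\vol(\bw_n),
\end{equation}
where $U_n$ is composition with $h_{-n}$. Thus $\bw_n$ is the image of $\bw_0$ under the adjoint of $\LL^{\ep,(n)}_{\bar\sig^{-n}\oom}$. Let $W_n$ be its span. Probabilities and expectations refer to the noise, with $\om$ fixed. By Lemma~\ref{lem:LY}(c) and Corollary~\ref{cor:noise}(d),
\begin{equation}\label{eq:crude}
\E(Z_n-Z_{n-1})^2\le C
\end{equation}
for all $\om$ and $\bw_0$. This is the only estimate we need on bad blocks.

\begin{prop}[Growth after escape]\label{prop:growth}
Let $\eta>0$ be sufficiently small, let $\ell$ be given by Lemma~\ref{lem:norms}(c), and let $\ell_0\ge1$. Put
$$
N=\lfloor|\log\ep|/(4\eta)\rfloor .
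$$
There is an $R\ge1$ such that the following holds for all sufficiently small $\ep$. If $\ell(\om)\le\ell_0$ and $W_0$ has escaped to level $R$ relative to $\bv(\om)$, then with probability at least $1-\eta$,
$$
Z_n-Z_0\ge\sum_{i=1}^n\varphi(\om_i)+k\log\ep+kn\log(1-\eta)\quad\text{for all }n\le N .
$$
\end{prop}

\begin{proof}
Write $u_n,z_n,y_n$ for the seminorms at $\om_n$, and let $\tilde W_n=K_{\om_n}W_{n-1}$. Put $\gamma=(\alpha_+-\alpha_-)/4$. We assume that $\eta\le\gamma/2$ and $(e^\gamma+\eta)/(1-\eta)\le e^{2\gamma}$.

Given $A>0$, call the $n$th perturbation \emph{tame} if for all $w\in\tilde W_n$,
$$
y_n(U_nw)\le e^\gamma y_n(w)\qquad\text{and}\qquad\|U_nw-w\|_{-q}\le\ep Ae^{\eta n}y_n(w).
$$
The plane $\tilde W_n$ is independent of $U_n$. Apply Corollary~\ref{cor:noise}(b) and (c) to a $y_n$-orthonormal basis of it. By Chebyshev's inequality, tameness fails with probability at most $C\ep^2+CA^{-2}e^{-2\eta n}$. Fix $A$ so large that, for small $\ep$, the first $N$ perturbations are all tame with probability at least $1-\eta$. The rest of the argument is deterministic, and takes place on this event.

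Choose $c_0\in(0,1]$ with
$$
e^{\alpha_-}+c_0C_{\ref{lem:norms}}\le e^{\alpha_-+\gamma},\qquad
c_0C_{\ref{lem:norms}}e^{-\alpha_+}\le e^{-2\gamma}(1-e^{-\gamma}),
$$
and put $S_n=z_n+c_0y_n$. Let $\rho_n$ and $\tilde\rho_n$ be the suprema of $S_n/u_n$ over the non-zero elements of $W_n$ and $\tilde W_n$ respectively. By the escape hypothesis and Lemma~\ref{lem:norms}, $\rho_0\le(\ell_0+C)/(R\ep)$. The same lemma gives
$$
S_n(K_{\om_n}w)\le e^{\alpha_-+\gamma}S_{n-1}(w)+c_0C_{\ref{lem:norms}}u_{n-1}(w),\qquad
u_n(K_{\om_n}w)\ge e^{\alpha_+}u_{n-1}(w),
$$
and so
\begin{equation}\label{eq:cone}
\tilde\rho_n\le e^{-2\gamma}\big(e^{-\gamma}\rho_{n-1}+1-e^{-\gamma}\big).
\end{equation}
Since $\ell(\om_n)\le\ell_0e^{\eta n}$, tameness gives, for $w\in\tilde W_n$,
\begin{equation}\label{eq:kick}
(u_n+z_n)(U_nw-w)\le\delta_nS_n(w),\qquad\delta_n=\ep A\ell_0e^{2\eta n}/c_0 .
\end{equation}
For $n\le N$ we have $\delta_n\le\ep^{1/2}A\ell_0/c_0$. As $2\eta\le\gamma$, we also have $\delta_ne^{-\gamma n}\rho_0\le A\ell_0(\ell_0+C)/(c_0R)$. So if $R$ is large and $\ep$ is small,
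\begin{equation}\label{eq:small}
\delta_n(1+e^{-\gamma n}\rho_0)\le\eta\quad\text{for all }n\le N .
\end{equation}

We claim that $\rho_n\le1+e^{-\gamma n}\rho_0$ for $n\le N$. If this holds for $n-1$, then \eqref{eq:cone} gives $\tilde\rho_n\le e^{-2\gamma}(1+e^{-\gamma n}\rho_0)$. By \eqref{eq:kick} and \eqref{eq:small}, every $w\in\tilde W_n$ then satisfies
\begin{equation}\label{eq:rel}
u_n(U_nw-w)\le\eta\,u_n(w),\qquad S_n(U_nw)\le(e^\gamma+\eta)S_n(w).
\end{equation}
Hence $\rho_n\le e^{2\gamma}\tilde\rho_n$, which proves the claim.

Now let $D_n$ be the absolute value of the determinant of the matrix that pairs $\bw_n$ with $\bv(\om_n)$. Applying $K_{\om_n}$ multiplies this quantity by $e^{\varphi(\om_n)}$. Next compare the two maps $w\mapsto w|_{E(\om_n)}$ and $w\mapsto(U_nw)|_{E(\om_n)}$ on $\tilde W_n$. The first is invertible, since $\tilde\rho_n<\infty$. By \eqref{eq:rel}, the second is the first followed by a map within $\eta$ of the identity in the norm $u_n$. So applying $U_n$ multiplies the determinant by at least $(1-\eta)^k$ in absolute value. Finally, $D_0\ge\ep^k\vol(\bw_0)$ by the escape hypothesis, while $D_n\le\vol(\bw_n)$ because $\|\cdot\|_{-q}\le\|\cdot\|_{-s}$.
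\end{proof}

\section{Convergence of the Lyapunov exponents}\label{sec:exponents}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
We bound $\Lambda_k^\ep$ from above for every $k$, and from below when there is a gap at $k$.

\subsection{Upper semi-continuity}
Here $k$ is arbitrary. Singular values are $1$-Lipschitz in the operator norm, so Lemma~\ref{lem:KL} gives, for each $n$,
\begin{equation}\label{eq:usc1}
\limsup_{\ep\to0}\int\Xi_k(\LL_\oom^{\ep,(n)})\,d\bar\PP
\le\sum_{j\le k}\int\log\big(\varsigma_j(\LL_\om^{(n)})+C\lambda^{-rn}\big)\,d\PP .
\end{equation}
The integral on the left is at least $n\Lambda_k^\ep$. Divide by $n$ and let $n\to\infty$. By bounded convergence,
\begin{equation}\label{eq:usc}
\limsup_{\ep\to0}\Lambda_k^\ep\le\sum_{j\le k}\max(\mu_j,\kappa_r).
\end{equation}
This step uses only \eqref{eq:reg}, so it also applies to smooth noise.

\subsection{Choice of parameters}
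Now suppose $\mu_k>\max(\mu_{k+1},\kappa_r)$, and let $\eta>0$ be small. We make the following choices in order.

Let $\ell$ be given by Lemma~\ref{lem:norms}(c). The law of $\bv(\om)$ is tight in the Polish space $(C^\infty)^k$. So there are a set $G\subset\Omega$ of positive measure, a number $\ell_0$ and a compact set $\mathcal V$ as in Section~\ref{sec:escape}, such that $\ell(\om)\le\ell_0$ and $\bv(\om)\in\mathcal V$ for $\om\in G$.

Take $R$ from Proposition~\ref{prop:growth}, and then $j$ and $p_0$ from Proposition~\ref{prop:escape}. Choose $J$ with $(1-p_0)^J\le\eta$. By ergodicity there are an $n_0$ and a set $\Omega'$ of measure at least $1-\eta$ with the following property. For each $\om\in\Omega'$ there are $J$ times $n\in[j,n_0]$, at least $j$ apart, with $\om_n\in G$. None of these choices depends on $\ep$.

Let $N=\lfloor|\log\ep|/(4\eta)\rfloor$, and let $\Omega_\ep$ be the set of $\om\in\Omega'$ with $\sum_{i=1}^N\varphi(\om_i)\ge N(\Lambda_k-\eta)$. By Birkhoff's theorem, $\PP(\Omega_\ep)\ge1-2\eta$ for small $\ep$. In the rest of the proof, $C$ does not depend on $\eta$.

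\subsection{Growth over one block}
Let $\om\in\Omega_\ep$ and let $\bw_0$ be any frame. At each of the $J$ chosen times $n$, conditionally on the first $n-j$ perturbations, $W_n$ has escaped to level $R$ relative to $\bv(\om_n)$ with probability at least $p_0$. So with probability at least $1-\eta$ there is a first such time $n_*\le n_0$. Apply Proposition~\ref{prop:growth} from the stopping time $n_*$. Since $\varphi$ is bounded above and $|\log\ep|\le4\eta(N+1)$, we find that with probability at least $1-2\eta$,
$$
Z_N-Z_{n_*}\ge N(\Lambda_k-C\eta)-Cn_0 .
$$
By \eqref{eq:crude}, $\E\max_{n\le n_0}|Z_n-Z_0|\le Cn_0$ and $\E(Z_N-Z_0)^2\le CN^2$. By the Cauchy--Schwarz inequality, the exceptional event contributes at most $CN\sqrt\eta$ to the mean. As $N\to\infty$ when $\ep\to0$, for small $\ep$ we obtain
\begin{equation}\label{eq:block}
\E(Z_N-Z_0)\ge N(\Lambda_k-C\sqrt\eta)\qquad(\om\in\Omega_\ep).
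\end{equation}
For $\om\notin\Omega_\ep$, \eqref{eq:crude} gives $\E(Z_N-Z_0)\ge-CN$. Both bounds are uniform in the initial frame.

\subsection{Combining the blocks}
Fix a frame $\bw_0$. Apply these bounds to $m$ consecutive blocks, conditioning each time on the earlier perturbations. Integrating over $\om$ and using the invariance of $\PP$ gives
$$
\int(Z_{mN}-Z_0)\,d\bar\PP\ge mN(\Lambda_k-C\sqrt\eta).
$$
Since $\|\cdot\|_{-s}\le\|\cdot\|_{-r}$, the volume $\vol(\bw_n)$ is at most the volume of $\bw_n$ in $H_0^{-r}$. An operator and its adjoint have the same singular values, so
$Z_n\le\Xi_k(\LL^{\ep,(n)}_{\bar\sig^{-n}\oom})+C(\bw_0)$. Letting $m\to\infty$ yields $\Lambda_k^\ep\ge\Lambda_k-C\sqrt\eta$ for all small $\ep$. Together with \eqref{eq:usc}, this shows that $\Lambda_k^\ep\to\Lambda_k$ whenever $\mu_k>\max(\mu_{k+1},\kappa_r)$. The same holds trivially for $k=0$.

We finish with the concavity argument of \cite{LY}. Any $k$ with $\mu_k>\kappa_r$ lies between two consecutive indices of the kind just treated. Between them, $k\mapsto\Lambda_k$ is affine and $k\mapsto\Lambda_k^\ep$ is concave. So $\liminf\Lambda_k^\ep\ge\Lambda_k$, and by \eqref{eq:usc} we get $\Lambda_k^\ep\to\Lambda_k$. Hence $\mu_k^\ep\to\mu_k$ for all such $k$. If $k$ is the first index with $\mu_k\le\kappa_r$, then $\Lambda_{k-1}^\ep\to\Lambda_{k-1}$ and \eqref{eq:usc} give $\limsup\mu_k^\ep\le\kappa_r$. This also covers all later indices.
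\end{proof}

\section{Convergence of the Oseledets spaces}\label{sec:spaces}

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
In this section all norms and determinants are taken in $H_0^r$. By Theorem~\ref{thm:exponents}, $\mu_k^\ep>\mu_{k+1}^\ep$ for small $\ep$, so $E^\ep$ and $F^\ep$ are defined. Write $\mathcal M=\LL_\oom^{\ep,(n)}$, and let
$$
Y=\Xi_k(\mathcal M)-\log\big|\det\mathcal M|_{E^\ep(\oom)}\big|\ge0 .
$$
The logarithm of the determinant has mean $n\Lambda_k^\ep$. By \eqref{eq:usc1} and Theorem~\ref{thm:exponents}, $\limsup_{\ep\to0}\int Y\,d\bar\PP=o(n)$ as $n\to\infty$.

Fix $0<\delta<\mu_k-\alpha_+$ and $\eta>0$. We use Markov's inequality, Lemma~\ref{lem:KL} and the inequality $\alpha_->\max(\mu_{k+1},\kappa_r)$. For $n$ large and then $\ep$ small, they show that outside a set of measure $\eta$,
$$
Y\le\delta n,\qquad\varsigma_k(\mathcal M)\ge e^{(\alpha_++\delta)n},\qquad
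\|\mathcal M-\LL_\om^{(n)}\Pi_\om\|\le e^{\alpha_-n}.
$$
The least singular value of $\mathcal M|_{E^\ep(\oom)}$ is at least its determinant divided by $e^{\Xi_{k-1}(\mathcal M)}$. It is therefore at least $e^{-Y}\varsigma_k(\mathcal M)\ge e^{\alpha_+n}$. So each unit vector of $E^\ep(\bar\sig^n\oom)$ is $\mathcal Mv$ for some $v$ with $\|v\|\le e^{-\alpha_+n}$. This vector lies within $e^{-(\alpha_+-\alpha_-)n}$ of $\LL_\om^{(n)}\Pi_\om v\in E(\sig^n\om)$. The two spaces have the same dimension and $\bar\PP$ is invariant, so $E^\ep\to E$ in probability.

The adjoint $\mathcal M^*$ maps the $k$-dimensional space $F^\ep(\bar\sig^n\oom)^\perp$ onto $F^\ep(\oom)^\perp$. Its determinant there is that of the map induced by $\mathcal M$ on the quotients by $F^\ep$. This is cohomologous to the determinant on $E^\ep$, so its logarithm also has mean $n\Lambda_k^\ep$. The range of $(\LL_\om^{(n)}\Pi_\om)^*$ lies in $F(\om)^\perp$. The same argument now gives $(F^\ep)^\perp\to F^\perp$ in probability. A projection of finite rank depends continuously, in norm, on its range and the orthogonal complement of its kernel. This completes the proof.
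\end{proof}

\section{Collapse under smooth noise}\label{sec:collapse}

We build a cocycle in which a tiny non-linearity repeatedly writes a narrow bump. The doubling map widens the bump, and the next non-linearity reads it. Noise moves the bump away from the reader, and smooth noise has too little fine structure to replace the lost signal.

Let $d=1$, let the noise be smooth with $\beta>0$, and let $T_0(x)=2x$. Then $\|\LL_{T_0}\|_p=2^{-p}$. Put $\theta=1/500$ and choose $n_0\ge2$ with $2\pi2^{-n_0}<\theta/2$. Let $0\le\psi\le1$ be smooth, equal to $1$ near $0$ and supported in $|x|<\pi2^{-n_0}$. Set $f(x)=\psi(x)-\psi(x-2\pi2^{-n_0})$. Then $\LL_{T_0}^{n_0}f=0$, and $f$ has a primitive $\Psi$ supported in $[-\theta,\theta]$.

Let $n\ge n_0$ be so large that $f=1$ on $I_n=[-2^{-n}\theta,2^{-n}\theta]$, and let $0<\delta\le\frac14$. Define a diffeomorphism $g=g_{n,\delta}$, equal to the identity off $I_n$, by
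$$
g^{-1}(x)=x+\delta2^{-n}\Psi(2^nx)\qquad(x\in I_n).
$$
Then $(T_0\circ g)'\ge8/5$. A \emph{run} is the map $T_0\circ g$ followed by $n-1$ copies of $T_0$, and a \emph{word} is two consecutive identical runs. We have $\LL_gf=f+\delta f(2^n\cdot)\mathbf 1_{I_n}$, and so the transfer operator of a run satisfies
\begin{equation}\label{eq:eigen}
\LL_{T_0}^n\LL_gf=2^{-n}\delta f .
\end{equation}

\begin{lem}\label{lem:word}
For each integer $p\ge2$ there is a $C_p$, independent of $n$ and $\delta$, with the following property. Suppose that $\E\log^+\|\LL_{h_0}\|_p\le1$, and let $\mathcal W$ be the transfer operator of a perturbed word. Then $\E\log\|\mathcal W\|_p\le C_p+2n$. If also $\beta\ep^24^{n-1}\ge1$, then
$$
\E\log\|\mathcal W\|_p\le C_p+2n-\tfrac12pn\log2 .
$$
\end{lem}

\begin{proof}
The first perturbed run is $\Phi\circ g\circ h_0$, where $\Phi=T_0\circ h_{n-1}\circ\dots\circ T_0\circ h_1\circ T_0$. Its transfer operator is $\mathcal S+\mathcal R$, with
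$$
\mathcal S=\LL_\Phi\LL_{h_0},\qquad\mathcal R=\LL_\Phi(\LL_g-I)\LL_{h_0}.
$$
Let $Y=\sum_{i<n}\log^+\|\LL_{h_i}\|_p$, so that $\E Y\le n$. The $(i+1)$st derivative of $g^{-1}$ is $O(2^{ni})$, so $\|\LL_g-I\|_p\le A2^{np}$, with $A\ge1$ depending only on $p$ and $f$. Hence
$$
\|\mathcal S\|_p\le2^{-pn}e^Y,\qquad\|\mathcal R\|_p\le Ae^Y .
$$
Use primes for the second run. Then $\mathcal W=(\mathcal S'+\mathcal R')(\mathcal S+\mathcal R)$ has norm at most $4A^2e^{Y+Y'}$. If $\mathcal R'\mathcal R=0$, its norm is at most $2^{-pn}\cdot4A^2e^{Y+Y'}$. It remains to show that $\mathcal R'\mathcal R=0$ with probability at least $\frac12$ when $\beta\ep^24^{n-1}\ge1$.

The operator $\LL_g-I$ has range supported in $I_n$, and annihilates functions that vanish on $I_n$. So $\mathcal R'\mathcal R=0$ unless the interval $I'=h_0'(\Phi(I_n))$ meets $I_n$. Lift all maps to $\R$. For fixed $x$, the displacement $\phi_t(x)-x$ is a Brownian motion with variance $\beta t$, by \eqref{eq:cov}. Consequently $\E|I'|=2^n|I_n|=2\theta$, and the point $h_0'(\Phi(0))\in I'$ is Gaussian with variance at least $\beta\ep^24^{n-1}\ge1$. The density of this point modulo $2\pi$ is at most $1$. If $I'$ meets $I_n$ modulo $2\pi$, then either $|I'|>20\theta$ or the point lies within $21\theta$ of $2\pi\Z$. Each alternative has probability at most $\frac1{10}$.
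\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
For $p\ge2$, the word of \emph{type $p$} has parameters $n=n_p$ and $\delta=2^{-n_pp^{1/4}}$. We choose the lengths $n_p$ inductively, together with numbers $\ep_p\downarrow0$ and $C_p'\ge0$.

Suppose the words of types less than $p$ have been chosen. Together with $T_0$, they involve finitely many maps. By Lemmas~\ref{lem:LY}(a) and \ref{lem:KL}, there is a $C$ such that, for each fixed $m$ and small $\ep$, any perturbed composition of $m$ of these maps has $\E\log^+\|\cdot\|_p\le C$. Fix one $m\ge C$ and split longer compositions into blocks of that length. We obtain $\ep_p<\min(\ep_{p-1},1/p)$ and $C_p'$ such that for $\ep\le\ep_p$ and every $m$, any perturbed composition of $m$ of these maps satisfies
\begin{equation}\label{eq:short}
\E\log^+\|\cdot\|_p\le m+C_p' .
\end{equation}
Since $\|\LL_h\|_p\to1$ as $h\to\mathrm{id}$ in $C^{p+1}$, we may also arrange that $\E\log^+\|\LL_{h_0}\|_p\le1$ for $\ep\le\ep_p$. Now choose $n_p>n_{p-1}$ large enough for the construction of $g$, and with
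$$
n_p\ge C_p+C_p',\qquad\beta\ep_p^24^{n_p-1}\ge1 .
$$
(For $p=2$, omit the comparisons with $\ep_{p-1}$ and $n_{p-1}$.) The diffeomorphism $g$ of type $p$ is within $O(2^{n_p(i-1-p^{1/4})})$ of the identity in $C^i$. So the maps $T_0\circ g$ tend to $T_0$ in $C^\infty$ as $p\to\infty$, and all the maps used form a compact set $\XX$.

Let $t_p$ be proportional to $p^{-3/2}$, with $\sum_{p\ge2}t_p=1$. Concatenate independent words, choosing type $p$ with probability proportional to $t_p/n_p$. Take as base the stationary version of this renewal process. It is invertible and ergodic, and it spends a fraction $t_p$ of the time in words of type $p$. By \eqref{eq:eigen}, on every $H_0^r$,
$$
\mu_1\ge-\log2\sum_pt_p(1+p^{1/4})>-\infty .
$$

Now let $\ep_{p+1}<\ep\le\ep_p$, and let $\chi^\ep$ be the top exponent of the perturbed cocycle on $H_0^p$. Split a concatenation of words into words of type at least $p$ and the stretches between them. Apply \eqref{eq:short} to each stretch, charging the constant $C_p'$ to the word that precedes it. By Lemma~\ref{lem:word}, a word of type $p'\ge p$ then contributes at most $3n_{p'}$ to the expected logarithm of the norm. If $p'>p$, it contributes at most $3n_{p'}-\frac12pn_{p'}\log2$. Such a word has length $2n_{p'}$. By Kingman's theorem, applied to the expectation over the noise, and Birkhoff's theorem,
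$$
\chi^\ep\le\frac32-\frac{p\log2}4\sum_{p'>p}t_{p'} .
$$
The sum is of order $p^{-1/2}$, and $p\to\infty$ as $\ep\to0$. So $\chi^\ep\to-\infty$.

Finally fix $r$, and take $\ep$ so small that $p\ge r$. Let $\kappa^\ep$ be the index of compactness of the perturbed cocycle on $H_0^r$. If $\mu_1^\ep>\kappa^\ep$, then the dense subspace $H_0^p$ contains a vector outside the slow space of the top exponent. This vector grows at rate $\mu_1^\ep$ in $H_0^r$, so $\mu_1^\ep\le\chi^\ep$. Thus $\mu_1^\ep\le\max(\kappa^\ep,\chi^\ep)$. We have $\kappa^\ep\le\Lambda_k^\ep/k$ for every $k$, so letting $k\to\infty$ in \eqref{eq:usc} gives $\limsup_{\ep\to0}\kappa^\ep\le\kappa_r$. Therefore $\limsup_{\ep\to0}\mu_1^\ep\le\kappa_r$.
\end{proof}

\end{document}
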